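\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ind}{\textsf{INDEX}}
\newcommand{\disj}{\textsf{DISJ}}
\newcommand{\eps}{\epsilon}

\title{A Short Proof of the Zero-One Laws for\\ Functions of One Variable on Frequency Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic question about data streams is which sums $\sum_i g(|v_i|)$ over the frequency vector $v$ can be approximated in sub-polynomial space. Braverman, Chestnut, Woodruff, and Yang answered it for all $g$ outside a class of nearly periodic functions, with one zero-one law for a single pass and another for several passes. We give a short proof of both laws. For the algorithms, we measure the error of CountSketch in units of $g$ and output one order statistic of randomly scaled estimates. The local variability of $g$ is handled by a single triangle inequality. The lower bounds follow from two lemmas, one for index and one for set disjointness. The communication bounds for these two problems are the only non-elementary results that we quote.
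\end{abstract}

\section{Introduction}

Alon, Matias, and Szegedy~\cite{AMS} asked which functions of the frequencies in a stream can be approximated in small space. For sums $\sum_i g(|v_i|)$, Braverman and Ostrovsky~\cite{BO10} settled the case of increasing $g$, and Braverman and Chestnut~\cite{BC} the case of decreasing $g$. Braverman, Chestnut, Woodruff, and Yang~\cite{BCWY} removed monotonicity. Leaving aside the nearly periodic functions, they showed that three conditions on $g$ determine whether one pass and sub-polynomial space suffice, and that two of these conditions decide the question for more passes.

Their upper bounds invoke the Recursive Sketch~\cite{BO13}, a development of the layering method of Indyk and Woodruff~\cite{IW}. It requires a list that contains all heavy hitters, with a multiplicative approximation of $g(|v_i|)$ for every listed item. To produce such a list in one pass, they combine CountSketch with an estimate of the second moment and a pruning step, and analyze the result through a strengthened form of predictability. Their lower bounds consist of five reductions from three communication problems. One of these is a hybrid of index and disjointness that needs its own lower bound.

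We know of no other proof of the laws. Pettie and Wang~\cite{PW} and Wang~\cite{Wang} have since found smaller sketches for functions with a L\'evy--Khintchine or harmonic representation, including some nearly periodic ones, but their hypotheses are different. The one-pass law continues to be used as a tool, for example in~\cite{WZ}.

The proof given here dispenses with the Recursive Sketch, the second moment estimate, the pruning step and its analysis, and the hybrid communication problem. It uses no result of~\cite{BCWY}. The main point is that additive estimates of $g(|v_i|)$ are enough, and that an unmodified CountSketch already supplies them.

Several ingredients are borrowed. CountSketch, and its analysis by separating large and small coordinates, are due to Charikar, Chen, and Farach-Colton~\cite{CCF}. Our Lemma~\ref{lem:sum} is a variant of the precision sampling of Andoni, Krauthgamer, and Onak~\cite{AKO}, who used it to simplify the layering method for moments and norms. Our variant takes its scores from priority sampling~\cite{DLT}, its estimator from distinct element counting~\cite{BJKST}, and its geometric sampling rates from~\cite{IW}. Cohen, Pagh, and Woodruff~\cite{CPW} combine such scores with heavy hitter sketches when $g$ is a power. Exact counting in the second pass and all of the hard streams come from~\cite{BCWY}, and the multiparty streams go back to~\cite{AMS}. Our contribution is the route to the upper bounds through Lemmas~\ref{lem:cs} and~\ref{lem:triangle}, together with a shorter analysis of the hard streams.

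\subsection{Problem Definition}

A \emph{turnstile stream} is a sequence of updates $(i,\delta)\in[n]\times\Z$, each of which adds $\delta$ to coordinate $i$ of a vector that is initially zero. The vector stays in $[-M,M]^n$ throughout, and its final value $v$ is the \emph{frequency vector}. The stream is \emph{insertion-only} if every $\delta$ equals $1$.

Let $\G$ be the set of $g:\Z_{\ge0}\to\R$ with $g(0)=0$, $g(1)=1$, and $g(x)>0$ for $x>0$. Put $g(-x)=g(x)$, and write $g(v)=\sum_i g(v_i)$ for a vector $v$.

\begin{definition}
An algorithm solves \emph{$(g,\eps)$-SUM} if, on every stream, its output is within $\eps g(v)$ of $g(v)$ with probability at least $2/3$.
\end{definition}

As in~\cite{BCWY}, algorithms have an oracle for $g$, and a value $g(x)$ is assumed to occupy space sub-polynomial in $x$.

\subsection{Organization}

Section~\ref{sec:results} states the laws. Section~\ref{sec:prelim} contains the definitions and the two quoted communication bounds. Section~\ref{sec:proofs} contains the proof, with the algorithms first and the lower bounds second.

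\section{Our Results}\label{sec:results}

Informally, $g$ is \emph{slow-jumping} if it never grows much faster than $x^2$, and \emph{slow-dropping} if it never falls by a polynomial factor. It is \emph{predictable} if $g(x+y)$ is close to $g(x)$ whenever both $y\ll x$ and $g(y)\ll g(x)$. It is \emph{tractable} if sub-polynomial accuracy can be reached in sub-polynomial space, and \emph{normal} if it is not nearly periodic.

\subsection*{Zero-One Laws for Normal Functions}

We prove the following two theorems of~\cite{BCWY}.

\begin{theorem}[1-pass law]\label{thm:one}
For $g\in\G$ the following are equivalent.
\begin{enumerate}
\item[(i)] $g$ is $\bbS$-normal and $1$-pass tractable.
\item[(ii)] $g$ is slow-jumping, slow-dropping, and predictable.
\end{enumerate}
\end{theorem}

\begin{theorem}[2-pass law]\label{thm:two}
Let $p=2$, or more generally let $p\ge2$ be sub-polynomial in $nM$. For $g\in\G$ the following are equivalent.
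\begin{enumerate}
\item[(i)] $g$ is $\bbP$-normal and $p$-pass tractable.
\item[(ii)] $g$ is slow-jumping and slow-dropping.
\end{enumerate}
\end{theorem}

As in the original, the algorithms work on turnstile streams, while the lower bounds use only insertion-only streams with $M\le\mathrm{poly}(n)$. The one-pass sketch is linear and depends on $g$ only through its size.

\section{Preliminaries}\label{sec:prelim}

A nonnegative function $h$ is \emph{sub-polynomial} if $z^\alpha h(z)\to\infty$ and $z^{-\alpha}h(z)\to0$ as $z\to\infty$, for every $\alpha>0$. We write $N^{o(1)}$ for a function of $N$ that is eventually at most $N^\alpha$ for every $\alpha>0$. Its maximum with $1$ is then sub-polynomial.

An \emph{accuracy} is a non-increasing sub-polynomial function with values in $(0,1/10]$. By taking a running minimum, we see that every sub-polynomial function is bounded below by an accuracy at all large integers.

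\begin{definition}
A function $g\in\G$ is \emph{$p$-pass tractable} if for each sub-polynomial $h$ there is a sub-polynomial $h^*$ such that, for all $n,M$ and $\eps\ge1/h(nM)$, the problem $(g,\eps)$-SUM can be solved with $p$ passes and $h^*(nM)$ bits.
\end{definition}

In the next two definitions, which are those of~\cite{BCWY}, $x$ and $y$ are positive integers.

\begin{definition}
A function $g\in\G$ is
\begin{itemize}
\item \emph{slow-jumping} if for each $\alpha>0$, all large $y$ and all $x<y$ satisfy $g(y)\le\lfloor y/x\rfloor^{2+\alpha}x^\alpha g(x)$;
\item \emph{slow-dropping} if for each $\alpha>0$, all large $y$ and all $x<y$ satisfy $g(x)\le y^\alpha g(y)$;
\item \emph{predictable} if for each $\gamma\in(0,1)$ and each sub-polynomial $\eps$, all large $x$ and all $y<x^{1-\gamma}$ satisfy
\[
|g(x+y)-g(x)|\le\eps(x)g(x)\qquad\text{or}\qquad g(y)\ge x^{-\gamma}g(x).
\]
\end{itemize}
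\end{definition}

\begin{definition}\label{def:normal}
Let $\calS$ be a set of functions. Say that $g$ is \emph{$\calS$-repeating} if for each $\alpha>0$ and $h\in\calS$, all large $y$ and all $x<y$ with $g(y)\le y^{-\alpha}g(x)$ satisfy
\[
|g(x+y)-g(x)|\le h(y)\min\{g(x),g(x+y)\}.
\]
The function $g$ is \emph{$\calS$-nearly periodic} if it is $\calS$-repeating but not slow-dropping. Otherwise it is \emph{$\calS$-normal}.
\end{definition}

``Repeating'' is our name for the second clause in the original definition of near periodicity, whose first clause is the failure of slow-dropping. Thus a slow-dropping function is $\calS$-normal for every $\calS$, and an $\calS$-normal, $\calS$-repeating function is slow-dropping.

The set $\bbS$ consists of the non-increasing sub-polynomial functions, and $\bbP$ of the strictly increasing polynomial functions. We use only that each $h\in\bbP$ eventually exceeds some positive power of its argument, so it does not matter whether fractional powers are admitted to $\bbP$.

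\subsection{Communication Complexity and CountSketch}

In $\ind(m)$, Alice holds $S\subseteq[m]$ and sends one message to Bob, who holds $b\in[m]$ and must decide whether $b\in S$. In $\disj(m,t)$, there are $t$ players, who hold sets $S_1,\dots,S_t\subseteq[m]$ and write on a shared blackboard. Either the sets are pairwise disjoint, or one element lies in all of them and they are otherwise pairwise disjoint. The players must decide which case holds.

\begin{theorem}\label{thm:cc}
There is an absolute constant $c>0$ such that randomized protocols with error at most $1/3$ need at least $cm$ bits for $\ind(m)$~\cite{KNR}, and at least $cm/t$ bits in total for $\disj(m,t)$ when $2\le t\le m$~\cite{Gro,Jay}.
\end{theorem}

A \emph{CountSketch}~\cite{CCF} of width $K$ for an integer vector $f\in[-M,M]^d$ consists of an odd number of independent rows. Each row draws a map $\pi:[d]\to[K]$ with $\Pr[\pi(i)=\pi(j)]\le1/K$ for $i\ne j$. Independently, it draws pairwise independent uniform signs $\sigma_1,\dots,\sigma_d$. It maintains the counters $C_b=\sum_{j:\pi(j)=b}\sigma_jf_j$ and estimates $f_i$ by $\sigma_iC_{\pi(i)}$. With standard hash families a row takes $O(K\log(2dM))$ bits. Let $\hat f_i$ be the median of the row estimates, moved to the nearest point of $[-M,M]$. The guarantee that we need for $\hat f_i$ is proved in Lemma~\ref{lem:cs}.

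\section{Zero-One Laws for Normal Functions}\label{sec:proofs}

\subsection{Our Techniques}

\paragraph{Slow-jumping and slow-dropping.}
Together these say that, for every $R$, the ratio $g(x)/g(R)$ is at least $\min\{1,x^2/R^2\}$ up to a sub-polynomial factor. The same truncated square, summed over the coordinates, controls the probability that CountSketch errs by $R$ or more. It follows that $g(\hat f_i-f_i)$ is a small fraction of $g(f)$.

\paragraph{Predictable.}
With the third condition, $g$ satisfies a triangle inequality $g(a)\le(1+\eps)g(b)+Bg(a-b)$ with $B$ sub-polynomial. (An inequality of this shape is the hypothesis of the Brezis--Lieb lemma~\cite{BL}.) Hence $g(\hat f_i)$ is a usable estimate of $g(f_i)$ for every $i$, heavy or not, and nothing has to be pruned.

\paragraph{Lower bounds.}
Being predictable and being $\bbS$-repeating both say that $g(y)\ll g(x)$ forces $g(x+y)$ to be close to $g(x)$. The first concerns $y<x$ and the second $y>x$. The reduction from $\ind$ does not depend on which is larger, so it proves both. Disjointness gives the rest, for one pass and many passes alike.

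\subsection{Two Pass Algorithm}\label{sec:twoalg}

In this subsection and the next, $N=2nM$ and $\eps=\eps(N)$ for an arbitrary fixed accuracy. To prove tractability it suffices to solve $(g,3\eps)$-SUM in $N^{o(1)}$ bits. We may assume that $N$ is large, since otherwise $v$ can be stored. In particular $\eps\ge1/N$.

Let $A=A(N)\ge1$ be the least number such that
\begin{equation}\label{eq:growth}
g(y)\le A\max\{1,y^2/x^2\}\,g(x)\qquad\text{for all integers $|x|,|y|\le N$ with $x\ne0$.}
\end{equation}

\begin{lemma}\label{lem:growth}
If $g$ is slow-jumping and slow-dropping, then $A=N^{o(1)}$.
\end{lemma}
\begin{proof}
Fix $\alpha>0$ and let $1\le x,y\le N$. With finitely many exceptional pairs, slow-dropping gives $g(y)\le N^\alpha g(x)$ when $y\le x$, and slow-jumping gives $g(y)\le(y/x)^2N^\alpha g(x)$ when $y>x$. So $A=O(N^\alpha)$.
\end{proof}

\begin{lemma}\label{lem:cs}
Let $f\in[-M,M]^d$ be an integer vector and let $\tau=10A\,g(f)/K$. With probability at least $1-1/d$, a CountSketch of width $K$ with $O(\log d)$ rows satisfies both of the following.
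\begin{enumerate}
\item[(a)] $g(\hat f_i-f_i)\le\tau$ for every $i$.
\item[(b)] If $g(f_i)>9A\tau$, then at most $K$ indices $j$ have $|\hat f_j|\ge|\hat f_i|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be the largest integer in $[0,N]$ such that $g(0),\dots,g(r)$ are all at most $\tau$. We show that, with the stated probability, $|\hat f_i-f_i|\le r$ for all $i$. This implies (a).

If $r=N$ the claim holds because $2M\le N$. Otherwise put $R=r+1$, so that $g(R)>\tau$. Applying~\eqref{eq:growth} with $y=R$ and $x=f_j$ for each nonzero $f_j$ gives
\begin{equation}\label{eq:trunc}
\sum_j\min\{1,f_j^2/R^2\}\le\frac{A\,g(f)}{g(R)}\le\frac K{10}.
\end{equation}
The error of one row at $i$ is $\pm\sum\sigma_jf_j$, summed over the $j\ne i$ with $\pi(j)=\pi(i)$. Each $j$ with $|f_j|\ge R$ occurs in this sum with probability at most $1/K$. The sum of the remaining terms has second moment at most $\sum_{|f_j|<R}f_j^2/K$. By a union bound, Chebyshev's inequality, and~\eqref{eq:trunc}, the row errs by $R$ or more with probability at most $1/10$. By a Chernoff bound, the median of $O(\log d)$ rows does so with probability at most $1/d^2$. Moving the median into $[-M,M]$ cannot increase its error, and a union bound over $i$ proves the claim.

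For (b), suppose that $g(f_i)>9A\tau$. Then $|f_i|>3r$. This is clear if $r=0$, and otherwise $|f_i|\le3r$ would give $g(f_i)\le9Ag(r)\le9A\tau$ by~\eqref{eq:growth}. In particular $r<N$, so~\eqref{eq:trunc} holds. Also $|\hat f_i|>2r$. Every $j$ with $|\hat f_j|\ge|\hat f_i|$ therefore has $|f_j|\ge R$ and contributes $1$ to~\eqref{eq:trunc}.
\end{proof}

Next we pass from estimates of the terms to an estimate of their sum. Set
\[
k=\lceil100/\eps^2\rceil,\qquad d=2kn,\qquad L=\lceil\log_2(2d)\rceil,\qquad \eta=\frac{\eps}{20kL}.
\]
Write $a\approx_\rho b$ if $a\le(1+\eps)b+\rho$ and $b\le(1+\eps)a+\rho$. A \emph{point estimator} is an algorithm that reads a stream with frequency vector $f\in[-M,M]^d$ and can then compute from its memory, one at a time, numbers $w_1,\dots,w_d$ such that with probability at least $1-1/d$,
\begin{equation}\label{eq:point}
w_i\approx_{\eta g(f)}g(f_i)\qquad\text{for all }i.
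\end{equation}

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State Replicate each update, so that the frequency vector $f\in\Z^d$ consists of $2k$ copies of $v$.
\State Take a prime $Q\in[d,2d)$. Draw $a,b$ independently and uniformly modulo $Q$, and let $U_i=1+((ai+b)\bmod Q)$ for $i\in[d]$.
\State For $0\le\ell<L$, run an independent point estimator on the updates to the \emph{class} $\{i:2^\ell\le U_i<2^{\ell+1}\}$.
\State Let $w_i$ be the estimate for $i$ from its own class.
\State \Return half of the $k$th largest of the numbers $Qw_i/U_i$, $i\in[d]$.
\end{algorithmic}
\caption{From a point estimator to $(g,3\eps)$-SUM.}\label{alg}
\end{algorithm}

\begin{lemma}\label{lem:sum}
Given any point estimator, Algorithm~\ref{alg} solves $(g,3\eps)$-SUM in the same number of passes.
\end{lemma}
\begin{proof}
Let $G=g(v)$, so that $g(f)=2kG$ and $g(f_i)\le G$ for all $i$. All $L$ estimators succeed except with probability $L/d\le1/10$. If $G=0$ the output is then $0$, so assume $G>0$. The $U_i$ are pairwise independent and uniform on $[Q]$.

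First consider the exact scores $z_i=Qg(f_i)/U_i$, and let $Z$ be the $k$th largest. For $\theta\ge G$ we have $\Pr[z_i\ge\theta]=\lfloor Qg(f_i)/\theta\rfloor/Q$. Since $d\le Q$, the number $X_\theta$ of scores that are at least $\theta$ satisfies
\[
2kG/\theta-1\le\mathbb{E}X_\theta\le2kG/\theta,\qquad \operatorname{Var}X_\theta\le\mathbb{E}X_\theta\le2k.
\]
The event $X_\theta\ge k$ for $\theta=2G/(1-\eps)$ and the event $X_\theta\le k-1$ for $\theta=2G/(1+\eps)$ each require a deviation of at least $\eps k$ from the mean. By Chebyshev's inequality each has probability at most $2/(\eps^2k)\le1/50$. Outside these events,
\begin{equation}\label{eq:Z}
\frac G{1+\eps}\le\frac Z2\le\frac G{1-\eps}.
\end{equation}

Now let $f^{(\ell)}$ be $f$ with the coordinates outside class $\ell$ set to zero. Then $\mathbb{E}\,g(f^{(\ell)})\le2kG\cdot2^\ell/Q$. By Markov's inequality and a union bound, except with probability $1/10$,
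\[
\eta\,g(f^{(\ell)})\le\eta\cdot10L\cdot2kG\cdot2^\ell/Q=\eps G\,2^\ell/Q\qquad\text{for all }\ell.
\]
For $i$ in class $\ell$ the right side is at most $\eps GU_i/Q$. So~\eqref{eq:point}, applied to $f^{(\ell)}$ and multiplied by $Q/U_i$, gives $Qw_i/U_i\approx_{\eps G}z_i$ for every $i$.

The $k$th largest entry of a list is monotone in the entries and commutes with increasing affine maps. Hence the output $\hat G$ satisfies $2\hat G\approx_{\eps G}Z$. With~\eqref{eq:Z} and $\eps\le1/10$, this gives
\[
(1-3\eps)G\le\frac G{(1+\eps)^2}-\frac{\eps G}2\le\hat G\le\frac{1+\eps}{1-\eps}\,G+\frac{\eps G}2\le(1+3\eps)G.
\]
The total failure probability is at most $1/10+2/50+1/10<1/3$.
\end{proof}

Besides its $L$ estimators, Algorithm~\ref{alg} stores $O(\log N)$ bits for the $U_i$ and, during its final scan of $[d]$, the $k$ largest scores seen so far. This overhead is $N^{o(1)}$.

\begin{theorem}\label{thm:twoalg}
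If $g\in\G$ is slow-jumping and slow-dropping, then it is $2$-pass tractable.
\end{theorem}
\begin{proof}
In the first pass, compute a CountSketch of width $K=\lceil90A^2/\eta\rceil$. In the second, count $f_i$ exactly for the $\min\{K,d\}$ indices with the largest $|\hat f_i|$. Put $w_i=g(f_i)$ for these indices and $w_i=0$ for the others. By Lemma~\ref{lem:cs}(b) the others have $g(f_i)\le9A\tau\le\eta g(f)$, so this is a point estimator, and Lemma~\ref{lem:sum} applies. The $L$ estimators use $O(LK\log^2N)=O(A^2\eps^{-3}\log^4N)$ bits, which is $N^{o(1)}$ by Lemma~\ref{lem:growth}.
\end{proof}

\subsection{One Pass Algorithm}

Let $B=B(N)\ge1$ be the least number such that
\begin{equation}\label{eq:triangle}
g(a)\le(1+\eps)g(b)+B\,g(a-b)\qquad\text{for all integers }|a|,|b|\le N/2.
\end{equation}

\begin{lemma}\label{lem:triangle}
If $g$ is slow-jumping, slow-dropping, and predictable, then $B=N^{o(1)}$.
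\end{lemma}
\begin{proof}
By Lemma~\ref{lem:growth} it suffices to show, for each fixed $\gamma\in(0,1)$, that $B\le4AN^{2\gamma}$ for large $N$. Let $a\ne b$, and put $y=|a-b|$ and $x=\min\{|a|,|b|\}$. Then $|a|\le x+y$.

If $x\le N^\gamma y$, then $|a|\le2N^\gamma y$, and~\eqref{eq:growth} gives $g(a)\le4AN^{2\gamma}g(y)$.

Otherwise $x>N^\gamma$ and $y<xN^{-\gamma}\le x^{1-\gamma}$. In particular $a$ and $b$ have the same sign, and $\{|a|,|b|\}=\{x,x+y\}$. Apply predictability with the sub-polynomial function $z\mapsto\eps(z^{1/\gamma})/2$, whose value at $x$ is at most $\eps(N)/2$. For large $N$ there are two possibilities. The first is $|g(x+y)-g(x)|\le\eps g(x)/2$, which implies $g(a)\le(1+\eps)g(b)$. The second is $g(x)\le N^\gamma g(y)$, in which case $|a|\le2x$ and~\eqref{eq:growth} give $g(a)\le4Ag(x)\le4AN^\gamma g(y)$.
\end{proof}

\begin{theorem}\label{thm:onealg}
If $g\in\G$ is slow-jumping, slow-dropping, and predictable, then it is $1$-pass tractable.
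\end{theorem}
\begin{proof}
Compute a CountSketch of width $K=\lceil10AB/\eta\rceil$ and put $w_i=g(\hat f_i)$. Lemma~\ref{lem:cs}(a) gives $B\,g(\hat f_i-f_i)\le\eta g(f)$. Applying~\eqref{eq:triangle} to $f_i$ and $\hat f_i$ in both orders yields~\eqref{eq:point}, so Lemma~\ref{lem:sum} applies. The $L$ estimators use $O(AB\eps^{-3}\log^4N)$ bits, which is $N^{o(1)}$ by Lemmas~\ref{lem:growth} and~\ref{lem:triangle}.
\end{proof}

We have not optimized the exponents in these space bounds. They show that the sketches have polylogarithmic size whenever $A$, $1/\eps$, and (for one pass) $B$ are polylogarithmic.

\subsection{One Pass Lower Bounds}

In this subsection and the next, tractability is assumed only for insertion-only streams, and $N$ is a large integer parameter. All streams have $n=N^3$ and $M=2N$, so a tractable function has algorithms for them that use $N^{o(1)}$ bits. For positive integers $x$ and $y$, write
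\[
g_-=\min\{g(x),g(x+y)\},\qquad g_+=\max\{g(x),g(x+y)\}.
\]

\begin{lemma}\label{lem:index}
Let $g\in\G$ be $1$-pass tractable, let $\alpha>0$, and let $\eps$ be an accuracy. If $N=\max\{x,y\}$ is large enough and $g(y)\le N^{-\alpha}g(x)$, then $g_+\le(1+\eps(N))g_-$.
\end{lemma}
\begin{proof}
We may assume $\alpha\le1$. Write $\eps=\eps(N)$ and $m=\lceil N^{\alpha/2}\rceil$, and take an algorithm for $(g,\eps/3)$-SUM that uses $N^{o(1)}<cm$ bits. Given an instance of $\ind(m)$, Alice inserts $y$ copies of each element of $S$ and sends the memory to Bob, who inserts $x$ copies of $b$.

Item $b$ contributes $g(x+y)$ to the sum if $b\in S$, and $g(x)$ otherwise. The other items contribute at most $mg(y)\le2N^{-\alpha/2}g_+$ in total. So a correct output is at least $(1-\eps/3)g_+$ in one of the two cases, and at most $(1+\eps/3)(g_-+2N^{-\alpha/2}g_+)$ in the other. If the first bound exceeded the second, Bob could solve $\ind(m)$, contrary to Theorem~\ref{thm:cc}. Therefore
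\[
(1-\eps/3-3N^{-\alpha/2})\,g_+\le(1+\eps/3)\,g_-.
\]
For large $N$ the coefficient on the left is at least $1-\eps/2$, and $(1+\eps/3)/(1-\eps/2)\le1+\eps$.
\end{proof}

\begin{theorem}\label{thm:onelb}
Every $1$-pass tractable $g\in\G$ is predictable and $\bbS$-repeating.
\end{theorem}
\begin{proof}
It suffices to verify both definitions when the error function is an accuracy. The conclusion of Lemma~\ref{lem:index} reads $|g(x+y)-g(x)|\le\eps(N)g_-$. For $x<y=N$, the lemma therefore says that $g$ is $\bbS$-repeating. For $y<x=N$ and $\alpha=\gamma$ it gives predictability, since $g_-\le g(x)$.
\end{proof}

\subsection{Two Pass Lower Bounds}

Here the number of passes $p\ge1$ may be any sub-polynomial function of $nM$. The case $p=1$ is included.

\begin{lemma}\label{lem:disj}
If $g\in\G$ is $p$-pass tractable, then there is $D=N^{o(1)}$ such that the following hold for all large $N$.
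\begin{enumerate}
\item[(a)] $g(a_1+\dots+a_t)\le2Dt^2\max_jg(a_j)$ for $2\le t\le N$ and positive integers $a_j$ with sum at most $2N$.
\item[(b)] $g(x)\le8D\max\{g(y),g(x+y)\}$ for $1\le x,y\le N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a $p$-pass algorithm for $(g,1/3)$-SUM that uses $s=N^{o(1)}$ bits, where $s\ge1$. Put $D=\lceil3ps/c\rceil$ and $m=Dt^2$, so that $m\le N^3$ for large $N$. Suppose that each player in $\disj(m,t)$ turns their set into a segment of a stream. By passing the memory around, the players can run the algorithm and announce a decision with at most $pts+1<cm/t$ bits. By Theorem~\ref{thm:cc}, the output cannot separate the two cases. So if every item contributes at most $\mu$ on disjoint instances, and the common item contributes $\nu$ on intersecting instances, then $\frac23\nu\le\frac43m\mu$. That is, $\nu\le2Dt^2\mu$.

For (a), player $j$ inserts $a_j$ copies of each element of $S_j$. On a disjoint instance every nonzero frequency is one of the $a_j$, while a common item has frequency $a_1+\dots+a_t$.

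For (b), take $t=2$. The first player inserts $x$ copies of each element of $S_1$, and the second inserts $y$ copies of each element of $[m]\setminus S_2$. On a disjoint instance every frequency is $0$, $y$, or $x+y$, while a common item has frequency $x$.
\end{proof}

\begin{theorem}\label{thm:twolb}
Every $p$-pass tractable $g\in\G$ is $\bbP$-repeating. If it is also slow-dropping, then it is slow-jumping.
\end{theorem}
\begin{proof}
Fix $\alpha>0$ and let $x<y=N$ with $y$ large. Parts (a), with $t=2$, and (b) of Lemma~\ref{lem:disj} together give $g_+\le8D\max\{g_-,g(y)\}$. If $g(y)\le y^{-\alpha}g(x)$, then $8Dg(y)<g_+$, and hence $g_+\le8Dg_-$. Every $h\in\bbP$ has $h(y)\ge8D$ for large $y$, so $g$ is $\bbP$-repeating.

Now let $g$ be slow-dropping. Then there is a constant $C$, depending only on $g$ and $\alpha$, such that $g(a)\le Cx^{\alpha/2}g(x)$ whenever $1\le a\le x$. Put $q=\lfloor y/x\rfloor$ and write $y$ as a sum of $t=\lceil y/x\rceil\le2q$ integers in $[1,x]$. Since $y/2\le qx$, Lemma~\ref{lem:disj}(a) gives, for large $y$,
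\[
g(y)\le8CD\,q^2y^{\alpha/2}g(x)\le q^2(y/2)^\alpha g(x)\le q^{2+\alpha}x^\alpha g(x).\qedhere
\]
\end{proof}

\subsection{Zero-One Law Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Assume (ii). Then $g$ is $1$-pass tractable by Theorem~\ref{thm:onealg}, and it is $\bbS$-normal because it is slow-dropping. Conversely, assume (i). By Theorem~\ref{thm:onelb}, $g$ is predictable and $\bbS$-repeating. Being $\bbS$-normal, it is slow-dropping by Definition~\ref{def:normal}. Theorem~\ref{thm:twolb} with $p=1$ then shows that it is slow-jumping.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Assume (ii). Then $g$ is $2$-pass tractable by Theorem~\ref{thm:twoalg}, hence $p$-pass tractable, and it is $\bbP$-normal because it is slow-dropping. Conversely, assume (i). By Theorem~\ref{thm:twolb}, $g$ is $\bbP$-repeating. Being $\bbP$-normal, it is slow-dropping, and by the same theorem it is slow-jumping.
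\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} N.~Alon, Y.~Matias, and M.~Szegedy. The space complexity of approximating the frequency moments. In \emph{STOC}, 1996.

\bibitem{AKO} A.~Andoni, R.~Krauthgamer, and K.~Onak. Streaming algorithms via precision sampling. In \emph{FOCS}, 2011. arXiv:1011.1263.

\bibitem{BJKST} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, D.~Sivakumar, and L.~Trevisan. Counting distinct elements in a data stream. In \emph{RANDOM}, 2002.

\bibitem{BC} V.~Braverman and S.~R. Chestnut. Universal sketches for the frequency negative moments and other decreasing streaming sums. In \emph{APPROX/RANDOM}, 2015. arXiv:1408.5096.

\bibitem{BCWY} V.~Braverman, S.~R. Chestnut, D.~P. Woodruff, and L.~F. Yang. Streaming space complexity of nearly all functions of one variable on frequency vectors. In \emph{PODS}, 2016. arXiv:1601.07473.

\bibitem{BO10} V.~Braverman and R.~Ostrovsky. Zero-one frequency laws. In \emph{STOC}, 2010.

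\bibitem{BO13} V.~Braverman and R.~Ostrovsky. Generalizing the layering method of Indyk and Woodruff: Recursive sketches for frequency-based vectors on streams. In \emph{APPROX/RANDOM}, 2013.

\bibitem{BL} H.~Brezis and E.~Lieb. A relation between pointwise convergence of functions and convergence of functionals. \emph{Proc. Amer. Math. Soc.}, 88(3), 1983.

\bibitem{CCF} M.~Charikar, K.~Chen, and M.~Farach-Colton. Finding frequent items in data streams. In \emph{ICALP}, 2002.

\bibitem{CPW} E.~Cohen, R.~Pagh, and D.~P. Woodruff. WOR and $p$'s: Sketches for $\ell_p$-sampling without replacement. In \emph{NeurIPS}, 2020. arXiv:2007.06744.

\bibitem{DLT} N.~Duffield, C.~Lund, and M.~Thorup. Priority sampling for estimation of arbitrary subset sums. \emph{J. ACM}, 54(6), 2007.

\bibitem{Gro} A.~Gronemeier. Asymptotically optimal lower bounds on the NIH-multi-party information complexity of the AND-function and disjointness. In \emph{STACS}, 2009. arXiv:0902.1609.

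\bibitem{IW} P.~Indyk and D.~P. Woodruff. Optimal approximations of the frequency moments of data streams. In \emph{STOC}, 2005.

\bibitem{Jay} T.~S. Jayram. Hellinger strikes back: A note on the multi-party information complexity of AND. In \emph{APPROX/RANDOM}, 2009.

\bibitem{KNR} I.~Kremer, N.~Nisan, and D.~Ron. On randomized one-round communication complexity. \emph{Computational Complexity}, 8(1), 1999.

\bibitem{PW} S.~Pettie and D.~Wang. A unified construction of streaming sketches via the L\'evy--Khintchine representation theorem. arXiv:2410.17426.

\bibitem{Wang} D.~Wang. Harmonic decomposition in data sketches. arXiv:2403.15366.

\bibitem{WZ} D.~P. Woodruff and S.~Zhou. The adversarial robustness of sketching and streaming algorithms. arXiv:2607.14432, 2026.

\end{thebibliography}

\end{document}
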